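\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{Int}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\qp}{{\mathbb Q_p}}
\newcommand{\0}{\emptyset}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{A short proof of the classification of fields interpretable in $P$-minimal fields}
\author{Claude}
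\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halevi, Hasson and Peterzil that, in a $P$-minimal field $K$ with generic differentiability, the infinite interpretable fields are the finite extensions of $K$, up to definable isomorphism. The proof needs no classification of unary quotients and no infinitesimal subgroups.
\end{abstract}

\maketitle

Pillay \cite{Pil} classified the fields definable in $\qp$ and asked about the interpretable ones. The answer was given by Halevi, Hasson and Peterzil in \cite{HHP}, a preprint later absorbed into \cite{HHPvar}. (They report that a solution for $\qp$ was also announced by Alouf, Fornasiero and de la Nuez Gonzalez.) The purpose of this note is to give a simpler proof of their theorem.

\begin{introtheorem}\label{T:intro}
Suppose that $K$ is $P$-minimal and that its definable functions are generically differentiable. Then every infinite field $\CF$ interpretable in $K$ is definably isomorphic to a finite extension of $K$. This applies, in particular, to every $p$-adically closed field $K$.
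\end{introtheorem}

The argument of \cite{HHP, HHPvar} has three stages. First, quotients of $K$ are reduced to the sorts $K$, $\Gamma$ and $K/\CO$, and the last two are excluded. Next, subsets of $\CF$ which embed in a power of $K$ are topologised, and from them a canonical type-definable subgroup of $(\CF,+)$ is constructed and given a differentiable structure, following Ma\v{r}\'{\i}kov\'{a} \cite{Mar}. Finally, as in Otero, Peterzil and Pillay \cite{OPP}, the derivatives of the maps $x\mapsto ax$ embed $\CF$ in a matrix ring.

We keep the last stage, as well as two ideas from \cite{HHP}: to exploit uniform finiteness in $\CF$, and to work with a subset of $\CF$ of maximal dimension among those embedding in a power of $K$. The first stage is replaced by one counting argument with balls (Lemma \ref{L:fibres}). The second is replaced by the following observation (Lemma \ref{L:key}). Let $\phi$ be a definable injection of an open subset of $K^n$ into $\CF$, with $n$ maximal, and let $g$ be any definable function from $K^k$ to $\CF$. Then near a generic point $(u,w)$ the equation
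\[
\phi(x)-g(y)=\phi(u)-g(w)
\]
defines $x$ as a differentiable function of $y$. All the differentiability needed in the last stage follows from this by the chain rule.

Apart from generic differentiability, we quote only dp-minimality, subadditivity of the dp-rank and the basic dimension theory of $P$-minimal fields. No result of \cite{HHP, HHPvar} is used. Smaller borrowings are credited where they occur.

\section{Background and preliminaries}

We call a valued field \emph{$p$-adically closed} if it is elementarily equivalent to a finite extension of $\qp$. An expansion $K$ of such a field is \emph{$P$-minimal} \cite{HasMac} if, in all models of its theory, the definable sets in one variable are already definable in the pure valued field. We write $v$ for the valuation, $\Gamma$ for the value group, $1$ for the least positive element of $\Gamma$ and $q$ for the size of the residue field. For a tuple $x$ we put $v(x)=\min_i v(x_i)$. A \emph{ball of radius} $\gamma\in\Gamma$ is a set of the form $\{x: v(x-c)\geq\gamma\}$.

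A partial function $h$ from $K^k$ to $K^l$ is \emph{differentiable at} $w$ if it is defined near $w$ and there is a linear map $L$ such that $v(h(w+x)-h(w)-Lx)-v(x)\to\infty$ as $x\to 0$. The derivative $L$ is unique and is definable in families. Differentiability can be checked on each coordinate of $h$, it implies continuity at $w$, and the chain rule holds. By \emph{generic differentiability} we mean:
\begin{equation*}\tag{A}
\parbox{\dimexpr\linewidth-4em}{Each definable function from a non-empty open subset of $K^k$ to $K$ is differentiable on some non-empty open subset of its domain.}
\end{equation*}

From now on $K$ is $P$-minimal and satisfies (A), and $\CF=X/E$ is an infinite interpretable field, with $X\sub K^m$. Both assumptions on $K$ pass to elementary extensions. The conclusion of Theorem \ref{T:intro} descends from them, since it is first order to say that, for some parameters, a given formula defines a field embedding $K\to\CF$ of a given finite degree. So we assume that $K$ is sufficiently saturated and homogeneous and, after naming constants, that $\CF$ is defined over $\0$. We work in $K^{eq}$: ``definable'' allows imaginary sorts and parameters, and $A$ is always a small subset of $K^{eq}$.

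\begin{fact}\label{F:basic}
\begin{enumerate}
\item Infinite definable subsets of $K$ contain balls. A non-empty definable subset of $\Gamma$ which is bounded above has a maximum. A ball of radius $\gamma$ in $K$ is the union of $q$ balls of radius $\gamma+1$.
\item Let $M\sub K$ be small, and let $u\in K^k$ satisfy $u_i\notin\acl(Mu_1\dots u_{i-1})$ for all $i$. Then every $M$-definable subset of $K^k$ containing $u$ has non-empty interior.
\item If $S_1,\dots,S_r$ are infinite definable sets and $S_1\times\dots\times S_r$ injects definably into $\CF$, then $r\leq m$.
\end{enumerate}
\end{fact}

Item (1) holds in finite extensions of $\qp$ and transfers to $K$ by $P$-minimality (pull subsets of $\Gamma$ back along $v$). Item (2) expresses the exchange property of $\acl$ and the equality of $\acl$-dimension and topological dimension; see \cite[Section 6]{HasMac} or \cite[Proposition 2.4]{SimWal}. For (3), recall that $K$ is dp-minimal (\cite[Section 6]{DGL}, \cite[Section 7]{ADHMS}). Subadditivity \cite{KOU} then bounds the dp-rank of $K^m$, hence of $\CF$, by $m$, whereas a product of $r$ infinite sets has dp-rank at least $r$.

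We need generic points over imaginary parameters. The next lemma is well known (compare \cite[Section 3]{Gag}), and we include the proof.

\begin{lemma}\label{L:generic}
For $u\in K^k$ the following are equivalent:
\begin{enumerate}
\item $u_i\notin\acl(Au_1\dots u_{i-1})$ for all $i$;
\item $u$ is an interior point of every $A$-definable subset of $K^k$ containing it;
\item no coordinate of $u$ is algebraic over $A$ together with the other coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1), and take a small $M\sub K$ with $A\sub\dcl(M)$. Extending non-algebraic types one coordinate at a time, we find $u'\equiv_A u$ which satisfies (1) over $M$. If $Z$ is $A$-definable then $Z\setminus\Int(Z)$ has empty interior. By Fact \ref{F:basic}(2) it does not contain $u'$, so it does not contain $u$. This gives (2).

If (3) fails at $u_i$, then $u$ lies in an $A$-definable set meeting each line parallel to the $i$-th axis in a finite set. Such a set has empty interior, so (2) fails. Clearly (3) implies (1).
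\end{proof}

When these conditions hold we say that $u$ is \emph{generic over $A$}. By (3), genericity is preserved by permuting or deleting coordinates. By (1), a pair $(u,w)$ is generic over $A$ exactly when $u$ is generic over $A$ and $w$ is generic over $Au$. By (1) and saturation, every non-empty open set contains a point generic over $A$.

\begin{remark}\label{R:diff}
Let $h$ be an $A$-definable partial function from $K^k$ to $K^l$, and let $w\in\dom(h)$ be generic over $A$. Then $h$ is differentiable at $w$. Indeed, for each $j$, the points of $\dom(h)$ where $h_j$ is not differentiable form an $A$-definable set. It has empty interior by (A), so it omits $w$.
\end{remark}

\section{Charts in $\CF$}

In this section we embed an open subset of $K$ into $\CF$. The main point is that a definable function from $K$ to $\CF$ has only finitely many infinite fibres.

\begin{definition}
A \emph{$d$-chart} is a definable injection of a non-empty open subset of $K^d$ into $\CF$.
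\end{definition}

We start with uniform finiteness in $\CF$. This is a known property of fields of finite dp-rank (\cite[Corollary 2.2]{DG}, \cite[Section 2.1]{JohDp}), and the argument is the standard one.

\begin{lemma}\label{L:UF}
In a definable family of subsets of $\CF$, the finite members have bounded size.
\end{lemma}
\begin{proof}
For every finite $S\sub\CF$ there are $a_0,\dots,a_m\in\CF$ such that the map $(s_0,\dots,s_m)\mapsto\sum_i a_is_i$ is injective on $S^{m+1}$. Indeed, having chosen $a_0,\dots,a_{j-1}$, let $R$ be the finite set of sums $\sum_{i<j}a_is_i$ with $s_i\in S$. Then take $a_j$ different from all $(r-r')/(s-s')$ with $r,r'\in R$ and $s\neq s'\in S$.

If a definable family has arbitrarily large finite members then, by saturation, such an injection exists for some infinite member $S$. This contradicts Fact \ref{F:basic}(3).
\end{proof}

The next lemma takes the place of the analysis of $\Gamma$ and $K/\CO$ in \cite[Section 2]{HHP}. It is related to the pseudofiniteness of certain zero-dimensional interpretable sets studied in \cite{JohTop}, and a similar descent through subballs occurs in \cite[Section 2]{JohDiff}.

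\begin{lemma}\label{L:fibres}
A definable partial function $g$ from $K$ to $\CF$ has only finitely many infinite fibres.
\end{lemma}
\begin{proof}
For a ball $B\sub K$ and $\gamma\in\Gamma$, let
\[
S(B,\gamma)=\{e\in\CF: B\cap g^{-1}(e)\text{ contains a ball of radius }\gamma\}.
\]
By Lemma \ref{L:UF} there is an integer $N\geq 1$ such that each $S(B,\gamma)$ is either infinite or of size at most $N$.

Suppose that $g$ has $N+1$ infinite fibres. Each contains a ball, so $|S(B,\gamma)|>N$ for some $B$ and $\gamma$. Fix this $\gamma$. A ball $B$ with $|S(B,\gamma)|>N$ contains more than one ball of radius $\gamma$, so its radius is less than $\gamma$. By Fact \ref{F:basic}(1) we may therefore choose such a $B$ whose radius $\delta$ is maximal. Let $B_1,\dots,B_q$ be its subballs of radius $\delta+1$. Each ball of radius $\gamma$ inside $B$ lies in some $B_j$, so
\[
S(B,\gamma)=S(B_1,\gamma)\cup\dots\cup S(B_q,\gamma).
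\]
By maximality of $\delta$, each set on the right has at most $N$ elements. Hence $N<|S(B,\gamma)|\leq qN$, contrary to the choice of $N$.
\end{proof}

Charts will be produced by the following criterion. Its proof uses the familiar device of giving a ball generic parameters, as in \cite[Lemma 3.4]{HHP} and \cite[Section 2]{HHPgps}.

\begin{lemma}\label{L:chart}
Let $f$ be an $A$-definable partial function from $K^d$ to $\CF$, and let $u\in\dom(f)$ be generic over $A$. If $u\in\acl(A,f(u))$, then there is a $d$-chart.
\end{lemma}
\begin{proof}
Let $Z\ni u$ be a finite set definable over $A,f(u)$. Choose $r\in K$ generic over $Au$ and so close to $0$ that the ball $B$ of radius $v(r)$ around $u$ meets $Z$ only in $u$. Then choose $c\in B$ generic over $Aur$, and put $A'=Arc$. The tuple $(u,r,c)$ is generic over $A$, so $u$ is generic over $A'$.

Since $c$ is also a centre of $B$, this ball is $A'$-definable. Hence $u=\sigma(f(u))$ for some $A'$-definable partial function $\sigma$. The $A'$-definable set $\{x:\sigma(f(x))=x\}$ contains $u$, so it has non-empty interior, and $f$ is injective on it.
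\end{proof}

\begin{proposition}\label{P:one}
There is a $1$-chart.
\end{proposition}
\begin{proof}
Take $e\in\CF\setminus\acl(\0)$ and a representative $(a_1,\dots,a_m)\in X$ of $e$. Let $i\geq 1$ be least with $e\in\acl(a_1,\dots,a_i)$, and put $A=\{a_1,\dots,a_{i-1}\}$. Then $e\notin\acl(A)$, and so $a_i\notin\acl(A)$.

We now use symmetric functions, as in \cite[Lemma 2.7]{HHP}. Consider $\prod_{e'}(T-e')\in\CF[T]$, where $e'$ runs over the finitely many conjugates of $e$ over $Aa_i$. The coefficients lie in $\dcl(Aa_i)$. Since $e$ is a root, some coefficient $c$ is not in $\acl(A)$. Write $c=g(a_i)$ for an $A$-definable partial function $g$ from $K$ to $\CF$.

By Lemma \ref{L:fibres}, the elements of $\CF$ with infinite $g$-fibre form a finite $A$-invariant set, so $c$ is not among them. Thus $a_i\in\acl(A,g(a_i))$, and Lemma \ref{L:chart} applies.
\end{proof}

\section{Germs and a chart of maximal dimension}

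By Proposition \ref{P:one} and Fact \ref{F:basic}(3), there is a largest $n$ for which an $n$-chart exists, and $1\leq n\leq m$. Fix an $n$-chart $\phi:U\to\CF$ and name its parameters, so that it is $\0$-definable. We show that, at a generic point and after translation, every definable function into $\CF$ factors differentiably through $\phi$.

All germs below are germs at $0$ of definable functions sending $0$ to $0$. If $g$ is a definable function into $\CF$, defined near $w\in K^k$, we write $g_w$ for the germ of
\[
y\mapsto g(w+y)-g(w).
\]
Given germs $\alpha$ from $K^k$ to $\CF$ and $\beta$ from $K^l$ to $\CF$, we write $\alpha\preceq\beta$ if $\alpha=\beta\circ h$ for some germ $h$ from $K^k$ to $K^l$ which is differentiable at $0$. By the chain rule, $\preceq$ is transitive.

The following is the key lemma. Maximality enters much as in the claim inside \cite[Lemma 3.5]{HHP}. What is new is that $g$ is arbitrary, and that differentiability is obtained at the same time.

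\begin{lemma}\label{L:key}
Let $g$ be an $A$-definable partial function from $K^k$ to $\CF$, and let $(u,w)\in U\times\dom(g)$ be generic over $A$. Then $g_w\preceq\phi_u$.
\end{lemma}
\begin{proof}
Put $e=\phi(u)-g(w)$. We claim that $w$ is generic over $Ae$. Otherwise some coordinate, say $w_1$, is algebraic over $A'e$, where $A'=Aw_2\dots w_k$. As $u=\phi^{-1}(e+g(w))$, we get $(u,w_1)\in\acl(A'e)$. But $(u,w_1)$ is generic over $A'$, and $e$ is its image under the $A'$-definable function
\[
(x,t)\mapsto\phi(x)-g(t,w_2,\dots,w_k).
\]
Lemma \ref{L:chart} now gives an $(n+1)$-chart, which is impossible. This proves the claim.

The partial function $H(y)=\phi^{-1}(e+g(y))$ is $Ae$-definable, and $H(w)=u$. By the claim and Remark \ref{R:diff}, it is defined near $w$ and differentiable at $w$. Put $h(y)=H(w+y)-u$. For $y$ near $0$,
\[
\phi(u+h(y))-\phi(u)=e+g(w+y)-\phi(u)=g(w+y)-g(w).
\]
That is, $g_w=\phi_u\circ h$.
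\end{proof}

In the next proposition $a$ and $b$ may depend on $u$. As usual for definable groups (see \cite{Pil, Mar}), we deal with this by passing through auxiliary generic points.

\begin{proposition}\label{P:linear}
Let $u\in U$ be generic over $\0$, and let $a,b\in\CF$ be arbitrary. Then the germ $\alpha(x,y)=a\phi_u(x)+b\phi_u(y)$ satisfies $\alpha\preceq\phi_u$.
\end{proposition}
\begin{proof}
Choose $(s,t,w)\in U^3$ generic over $\{a,b,u\}$, and define $g(x,y)=a\phi(x)+b\phi(y)$ on $U^2$. We show that
\[
\alpha\ \preceq\ g_{(s,t)}\ \preceq\ \phi_w\ \preceq\ \phi_u .
\]
The pairs $(s,u)$ and $(t,u)$ are generic over $\0$. Lemma \ref{L:key}, applied to $\phi$ itself, gives $\phi_u=\phi_s\circ h_1=\phi_t\circ h_2$ with $h_1,h_2$ differentiable at $0$. Hence $\alpha(x,y)=g_{(s,t)}(h_1(x),h_2(y))$, which is the first relation. The second is Lemma \ref{L:key} for $g$, as $(w,s,t)$ is generic over $\{a,b\}$. The third is Lemma \ref{L:key} for $\phi$, as $(u,w)$ is generic over $\0$.
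\end{proof}

\section{The matrix representation of $\CF$}

It remains to differentiate multiplication by elements of $\CF$. Here we follow \cite[Lemma 4.3]{OPP} and \cite[Section 5]{HHP}.

\begin{proposition}\label{P:matrix}
There is a definable embedding of unital rings $J:\CF\to M_n(K)$.
\end{proposition}
\begin{proof}
Fix $u\in U$ generic over $\0$. The function $\psi(x)=\phi(u+x)-\phi(u)$ is injective on the neighbourhood $U-u$ of $0$, and $\psi(0)=0$. For $a,b\in\CF$ consider the partial functions
\[
h_{a,b}(x,y)=\psi^{-1}\bigl(a\psi(x)+b\psi(y)\bigr),\qquad \lambda_a(x)=\psi^{-1}\bigl(a\psi(x)\bigr).
\]
By Proposition \ref{P:linear} and the injectivity of $\psi$, each $h_{a,b}$ is defined near $(0,0)$ and differentiable there. Near $0$ we have
\[
h_{a,b}(x,0)=\lambda_a(x),\qquad h_{a,b}(0,y)=\lambda_b(y),\qquad h_{a,b}(x,x)=\lambda_{a+b}(x).
\]
In particular $\lambda_a$ is differentiable at $0$. Let $J(a)\in M_n(K)$ be its derivative. The map $J$ is definable, because the $\lambda_a$ form a definable family.

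By the first two identities, the derivative of $h_{a,b}$ at $(0,0)$ is $(x,y)\mapsto J(a)x+J(b)y$. The third then gives $J(a+b)=J(a)+J(b)$. Near $0$ we also have $\lambda_{ab}=\lambda_a\circ\lambda_b$ and $\lambda_1(x)=x$, so $J(ab)=J(a)J(b)$ and $J(1)=I_n$. Since $n\geq 1$ and $\CF$ is a field, $J$ is injective.
\end{proof}

We can now conclude.

\begin{theorem}\label{T:main}
In a $P$-minimal field $K$ satisfying \emph{(A)}, every infinite interpretable field $\CF$ is definably isomorphic to a finite extension of $K$.
\end{theorem}
\begin{proof}
With $J$ as above, the set $L=\{c\in K: cI_n\in J(\CF)\}$ is a definable subfield of $K$. It has characteristic $0$, so it is infinite and contains a ball. Being an additive group, it contains a ball $B$ around $0$. Every element of $K$ is a quotient of two elements of $B$, so $L=K$. Thus the field $J(\CF)$ is a $K$-subalgebra of $M_n(K)$, and hence a finite extension of $K$.
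\end{proof}

The last assertion of Theorem \ref{T:intro} is contained in the next corollary, which also recovers the subanalytic case treated in \cite{HHP}.

\begin{corollary}
The conclusion of Theorem \ref{T:main} holds if $K$ is $p$-adically closed, or if $K$ is elementarily equivalent to $\qp$ in the subanalytic language of \cite{DvdD}.
\end{corollary}
\begin{proof}
These structures are $P$-minimal, by definition in the first case and by \cite[Theorem B]{vdDHM} in the second. Condition (A) is a first order scheme, so it suffices to check it in the finite extensions of $\qp$ and in subanalytic $\qp$. There, a definable function on a non-empty open set is analytic on a non-empty open subset, by \cite[Theorem 1.1 and Section 5]{SvdD} and \cite[Proposition 3.29]{DvdD} respectively.
\end{proof}

\begin{remark}
Johnson \cite[Theorem 1.1]{JohDiff} has shown that (A) holds in every $P$-minimal field. As he points out, the hypothesis can therefore be dropped from Theorem \ref{T:main}. We have not used his theorem above.
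\end{remark}

\end{document}
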